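\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\V}{(V,o)}
\newcommand{\bY}{\overline Y}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\emb}{embdim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Path}{Path}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
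\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hypersurfaces of non-maximal geometric genus]
{Hypersurface singularities with rational homology sphere links need not have the maximal geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S25; Secondary 14J17, 32S05, 14B05}
\keywords{Surface singularities, geometric genus, rational homology spheres, hypersurface singularities, complete intersections, maximal ideal cycles}

\begin{abstract}
We study the maximum of the geometric genus over the normal surface singularities with a given rational homology sphere link.
Weighted homogeneous, superisolated and Newton non-degenerate hypersurface singularities are known to attain it.
We show that hypersurface singularities in general do not, even among complete intersections: there are a hypersurface in $\C^3$ and a complete intersection in $\C^4$ with the same rational homology sphere link such that the latter has the larger geometric genus and Milnor number.
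For an infinite family of hypersurface links we determine the maximum and prove that no $\Q$-Gorenstein singularity attains it.
\end{abstract}

\maketitle

\section{Introduction}

Let $\V$ be a normal complex surface singularity and $X\to V$ its minimal good resolution.
The resolution graph $\Gamma$ and the oriented link of $\V$ carry the same information (\cite{Neu}), but the geometric genus $p_g\V=h^1(\cO_X)$ also depends on the complex structure.
Let $p_g(\Gamma)$ denote its maximum over all singularities with graph $\Gamma$.
N\'emethi and Okuma \cite{NO} asked for the value of $p_g(\Gamma)$.
Okuma \cite[Problem 1.1]{O} asked further for a description of the singularities which attain it, and of those whose maximal ideal cycle $M_X$ equals the fundamental cycle $Z_X$.

The natural candidates are hypersurfaces, complete intersections and, more generally, $\Q$-Gorenstein singularities (see \cite[\S 2.1]{NS}).
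Some hypothesis on the link is needed.
For instance, a Brieskorn complete intersection attains $p_g(\Gamma)$ if its central curve has genus at most one, but may fail to do so in genus two (\cite{O}).
The standard hypothesis is that the link is a rational homology sphere, that is, the exceptional set is a tree of rational curves.
This leads to the following.

\begin{prob}\label{prob:main}
Assume that the link is a rational homology sphere.
\begin{enumerate}
\item Does every hypersurface singularity satisfy $p_g\V=p_g(\Gamma)$? Is its geometric genus at least the largest among the complete intersections with graph $\Gamma$?
\item If $\Gamma$ is the graph of a Gorenstein singularity, is $p_g(\Gamma)$ attained by some Gorenstein singularity?
\end{enumerate}
\end{prob}

An affirmative answer to either question in (1) would imply that the link of such a hypersurface determines its geometric genus and Milnor number, as predicted by a conjecture of Mendris and N\'emethi \cite{MN}.

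There is substantial evidence for (1).
N\'emethi \cite{Nlat} defined a combinatorial upper bound $\Path(\Gamma)$ for $p_g(\Gamma)$.
For rational homology sphere links, N\'emethi and Sigur{\dh}sson \cite{NS} proved that $p_g\V=\Path(\Gamma)$ for weighted homogeneous singularities, for Newton non-degenerate hypersurfaces and, using a theorem of Borodzik and Livingston \cite{BL}, for superisolated hypersurfaces.
They also found a suspension singularity with $p_g\V<\Path(\Gamma)$.
That example does not decide (1), because $p_g(\Gamma)$ itself can be smaller than $\Path(\Gamma)$ (\cite{NO}).
In \cite{LMN}, superisolated hypersurfaces are compared with Gorenstein singularities having the same link and a different geometric genus; there the hypersurface has the larger one.
As for (2), on the graph studied in \cite{NO} the maximum is attained by a non-Gorenstein triple point, but also by a complete intersection.

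In this paper we show that all the questions in Problem~\ref{prob:main} have negative answers.
We fix integers
\begin{equation}\label{eq:ae}
a\ge 1,\qquad e\ge 4a+3,\qquad e \text{ odd}.
\end{equation}
Let $\Gamma(a,e)$ be the graph in Figure~\ref{fig:G}.
Its link is the $(-3)$-surgery on the connected sum of the torus knots of types $(2,6a+3)$ and $(3,3e-2)$, and so has first homology group $\Z/3\Z$.
Our first result is the following (see Propositions~\ref{p:V} and~\ref{p:V'}).

\begin{thm}\label{t:A}
The hypersurface
\[
V=\left\{(y^2-x^{2a+1}+z^{4a+3})^3-xz^{3e-2}+x^{(3e+1)/2}=0\right\}\subset \C^3
\]
has an isolated singularity at the origin with resolution graph $\Gamma(a,e)$.
There exists a normal surface singularity $(V',o)$ with the same graph such that
\[
p_g(V',o)-p_g\V=\frac{a(2e-a-3)}{2}>0 .
\]
\end{thm}

Hence no topological upper bound for the geometric genus is sharp on all hypersurfaces with rational homology sphere links.
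The failure is not of lower order: if $e=4a+3$ and $a\to\infty$, then $p_g(V',o)/p_g\V$ tends to $117/110$.

For $a=1$ we determine both the maximum and the Gorenstein maximum (see Section~\ref{ss:max}).

\begin{thm}\label{t:B}
Let $\Gamma=\Gamma(1,e)$. We have the following.
\begin{enumerate}
\item $p_g(\Gamma)=(5e^2+5e+2)/2$, and this value is attained by $(V',o)$.
\item The maximum of the geometric genus over the $\Q$-Gorenstein singularities with graph $\Gamma$ is $p_g(\Gamma)-(e-2)$, and this value is attained by the hypersurface $\V$.
\end{enumerate}
In particular, no $\Q$-Gorenstein singularity attains $p_g(\Gamma)$.
\end{thm}

Table~\ref{tab:17} shows the smallest case, in which $V$ is defined by $(y^2-x^3+z^7)^3-xz^{19}+x^{11}$.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{cccccl}
\hline\hline
 & p_g & \mult & \emb & \text{cycles} & \text{maximal among}\\
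\hline
V & 136 & 6 & 3 & M_X>Z_X & \text{$\Q$-Gorenstein singularities}\\
V' & 141 & 3 & 4 & M_X=Z_X & \text{all singularities}\\
\hline\hline
\end{array}
\]
\caption{\label{tab:17}Two singularities with graph $\Gamma(1,7)$}
\end{table}

Theorem~\ref{t:B} might suggest that hypersurfaces are still maximal among Gorenstein singularities.
Our last theorem shows that they are not, even among complete intersections of codimension two (see Section~\ref{s:CI}).
We write $\mu$ for the Milnor number.

\begin{thm}\label{t:C}
For any $a$ and $e$ as in \eqref{eq:ae}, there exist an isolated hypersurface singularity $(W,o)\subset(\C^3,o)$ and an isolated complete intersection surface singularity $(W',o)\subset (\C^4,o)$ with the same rational homology sphere link such that
\[
p_g(W',o)-p_g(W,o)=a(2e-a-3),\qquad \mu(W',o)-\mu(W,o)=12a(2e-a-3).
\]
\end{thm}

We do not obtain two complex \emph{hypersurfaces} with the same rational homology sphere link and different geometric genera.
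We do obtain two such hypersurfaces with graph $\Gamma(1,e)$ in characteristic three (Proposition~\ref{p:char3}).

The idea of the construction is as follows.
The minimal resolution of a singularity with graph $\Gamma(a,e)$ has a single exceptional curve, which is rational with two cusps.
For $V$, this curve is a cyclic triple cover of a singular curve.
The corresponding graded ring needs four generators, but one of them has such a high degree that a deformation of positive weight eliminates it.
For $V'$, the curve is a non-Galois triple cover of $\P^1$, and it carries more special divisors.
To pass to complete intersections, we put a double structure on each of $V$ and $V'$ and perturb its equations by terms of high order.

The paper is organized as follows.
Section~\ref{s:Pre} contains two lemmas on the geometric genus.
In Section~\ref{s:G} we construct $V$ and $V'$ and prove Theorems~\ref{t:A} and~\ref{t:B}.
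Theorem~\ref{t:C} is proved in Section~\ref{s:CI}.
In Section~\ref{s:p} we give the example in characteristic three and state two problems.

\section{Preliminaries}\label{s:Pre}

A singularity is always represented by a small Stein space.
Recall that $Z_X$ is the smallest non-zero anti-nef cycle on $X$, and that $M_X$ is the divisorial part of the ideal $\m\cO_X$, where $\m\subset\cO_{V,o}$ is the maximal ideal.
For coprime integers $i,j\ge2$, a \emph{cusp of type $(i,j)$} is a plane branch whose semigroup of values is $\langle i,j\rangle$.
Its delta invariant is $(i-1)(j-1)/2$.

\subsection{Irreducible exceptional curves}

Let $C$ be a rational projective curve whose singular points are unibranch.
Then $\Pic^0(C)$ is a vector group, and so is the Picard group of the affine curve $C\setminus\{P\}$ for any $P\in C$.
Indeed, by the normalization sequence, each of these groups is a product of groups $\widetilde\cO{}^*/\cO^*$, where $\cO$ is the local ring of a singular point and $\widetilde\cO$ is its normalization.
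In particular, these groups have no torsion.

\begin{lem}\label{l:bound}
Let $Y\to V$ be a resolution of a normal surface singularity whose exceptional set is a curve $C$ as above, and let $L=\cO_C(-C)$.
\begin{enumerate}
\item $p_g\V\le\sum_{n\ge0}h^1(L^n)$.
\item If $\V$ is $\Q$-Gorenstein and $\deg\omega_C=k\deg L$ with $k\in\Z$, then $\omega_C\cong L^k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows from the exact sequences $0\to\cO_Y(-(n+1)C)\to\cO_Y(-nC)\to L^n\to0$, since $H^1(\cO_Y(-nC))=0$ for $n\gg0$.

(2) A positive multiple of $K_Y$ is linearly equivalent to a multiple of $C$.
By adjunction, $\omega_C\otimes L^{-k}$ is then a torsion element of $\Pic^0(C)$.
\end{proof}

\subsection{Weighted blowing-ups of complete intersections}\label{ss:wb}

We use a special case of the filtered blowing-ups of Tomari and Watanabe \cite{TW}.
Let $S=\C[x_1,\dots,x_\ell]$ be graded by positive weights $w_i=\deg x_i$.
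The weighted blowing-up of $\C^\ell$ is
\[
\cA=\bigl((\C^\ell\setminus\{0\})\times\C\bigr)/\C^*\longrightarrow\C^\ell,\qquad (x,t)\mapsto(t^{w_1}x_1,\dots,t^{w_\ell}x_\ell),
\]
where $\C^*$ acts with weight $w_i$ on $x_i$ and with weight $-1$ on $t$.
Let $\cA^\circ\subset \cA$ be the open set on which the weights of the non-zero $x_i$ have greatest common divisor one.
It is nonsingular; charts are obtained by setting a Laurent monomial of weight one in the $x_i$ equal to $1$.
In these charts the exceptional divisor is $\{t=0\}$, and its conormal bundle is $\cO(1)$.

For $f\in S$, let $\bar f$ denote its homogeneous part of lowest degree. We put
\[
f^*=t^{-\deg \bar f}f(t^{w_1}x_1,\dots,t^{w_\ell}x_\ell).
\]
For a polynomial $Q=\sum_c q_cT^c$, we put
\[
\kappa(Q)=\frac12Q''(1)=\sum_c q_c\binom c2 .
\]

\begin{lem}\label{l:CI}
Let $f_1,\dots,f_{\ell-2}\in S$.
Assume that $\bar f_1,\dots,\bar f_{\ell-2}$ is a regular sequence.
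Put $B=S/(\bar f_1,\dots,\bar f_{\ell-2})$, and assume that the curve $D=\Proj B$, which may be non-reduced, lies in $\cA^\circ$.
Let $\V$ be the germ defined by the $f_j$, and let $Y\to V$ be the proper map from the surface $Y\subset\cA$ defined by the $f_j^*$.
Then the Hilbert series of $B$ is $Q(T)/(1-T)^2$ for a polynomial $Q$, and
\[
h^1(\cO_Y)=\kappa(Q).
\]
If $Y\setminus D$ is nonsingular near $D$, then $\V$ is an isolated complete intersection singularity, and hence normal.
\end{lem}
\begin{proof}
The curve $D$ is the Cartier divisor $\{t=0\}$ on $Y$, and $\cO_D(-D)=\cO_D(1)$ is invertible and ample.
Since $B$ is Cohen--Macaulay of dimension two, $H^0(\cO_D(n))=B_n$.
Hence $\dim B_n=\chi(\cO_D(n))$ for $n\gg0$, and $Q=\sum q_cT^c$ is a polynomial.
We have
\begin{equation}\label{eq:chi}
\dim B_n=\sum_c q_c\max\{0,n-c+1\},\qquad \chi(\cO_D(n))=\sum_c q_c(n-c+1).
\end{equation}
Every element of $B_n$ is represented by a polynomial of degree $n$, so the map $H^0(\cO_Y(-nD))\to H^0(\cO_D(n))$ is surjective for $n\ge0$.
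Moreover, $H^1(\cO_Y(-nD))=0$ for $n\gg0$. Therefore
\[
h^1(\cO_Y)=\sum_{n\ge0}h^1(\cO_D(n))=\sum_c q_c\sum_{n\ge0}\max\{0,c-1-n\}=\kappa(Q).
\]
The last assertion holds because $Y\setminus D\cong V\setminus\{o\}$.
\end{proof}

Note that $Y$ is nonsingular at every nonsingular point of $D$.
As in Luengo's construction of superisolated singularities \cite{Lu}, we shall choose the terms of higher degree so that $Y$ is also nonsingular at the cusps of $D$.

\section{Singularities with resolution graph $\Gamma(a,e)$}\label{s:G}

\begin{nota}
For $a$ and $e$ as in \eqref{eq:ae}, we put
\[
q=2a+1,\quad r=3e-2,\quad g=3a+3e-2,\quad e_1=e+2a,\quad e_2=2e+a .
\]
Then $e\ge 2q+1$, $\gcd(r,6)=1$, $e_1<e_2$, and $e_1+e_2=g+2$.
\end{nota}

\begin{defn}
A \emph{curve of type $(a,e)$} is a rational projective curve with exactly two singular points: a cusp $P_1$ of type $(2,3q)$ and a cusp $P_2$ of type $(3,r)$.
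Its arithmetic genus is $(3a+1)+(3e-3)=g$.
\end{defn}

A singularity has the graph $\Gamma(a,e)$ of Figure~\ref{fig:G} if and only if the exceptional set of its minimal resolution is a curve $C$ of type $(a,e)$ with $C^2=-3$.
Indeed, the graph is obtained by the embedded resolution of the two cusps.
We only use this description of $\Gamma(a,e)$.

\begin{figure}[htb]
\[
\xymatrix@R=9pt@C=9pt{
-2 \ar@{-}[r] & \cdots \ar@{-}[r] & -2 \ar@{-}[r] & -3 \ar@{-}[r] & -1 \ar@{-}[r]\ar@{-}[d] & -c_0 \ar@{-}[r] & -1 \ar@{-}[r]\ar@{-}[d] & -4 \ar@{-}[r] & -2 \ar@{-}[r] & \cdots \ar@{-}[r] & -2\\
&&&& -2 && -2 \ar@{-}[d] &&&&\\
&&&&&& -2 &&&&}
\]
\caption{\label{fig:G}The graph $\Gamma(a,e)$. All curves are rational, and $c_0=12a+9e+3$. The horizontal chains of $(-2)$-curves have lengths $3a$ (left) and $e-2$ (right).}
\end{figure}

\subsection{The hypersurface}\label{ss:V}

We give $x,y,z,w$ the weights $2,q,1,e$ and put
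\[
f_1=y^2-x^q+z^{2q+1}-w,\qquad f_2=w^3-xz^r+x^{(3e+1)/2}.
\]
Eliminating $w$, we see that $\{f_1=f_2=0\}$ is the hypersurface $V$ of Theorem~\ref{t:A}.
We have $\bar f_1=y^2-x^q$ and $\bar f_2=w^3-xz^r$, and
\[
f_1^*=y^2-x^q+tz^{2q+1}-t^{e-2q}w,\qquad f_2^*=w^3-xz^r+tx^{(3e+1)/2}.
\]
Let $Y=\{f_1^*=f_2^*=0\}\subset\cA$ and $C=Y\cap\{t=0\}$.

\begin{prop}\label{p:V}
The curve $C$ is of type $(a,e)$ and lies in $\cA^\circ$, and $Y$ is nonsingular along $C$.
The singularity $\V$ has graph $\Gamma(a,e)$ and satisfies $M_X>Z_X$. We have
\[
p_g\V=3a^2+3ae+\frac{5e^2-3e}{2}.
\]
\end{prop}
\begin{proof}
In the chart $z=1$, the curve $C$ is given by $x=w^3$ and $y^2=w^{3q}$.
This is a rational curve whose only singular point is a cusp $P_1$ of type $(2,3q)$.
At $P_1$ we have $df_1^*=dt$ and $df_2^*=-dx$.

At a point of $C$ with $z=0$, we have $w=0$ and $xy\ne0$.
Since $y/x^a$ has weight one, we may use the chart $y=x^a$, $x\neq 0$.
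There $\bar f_1=x^{2a}(1-x)$, so $C$ is given by $x=1$ and $w^3=z^r$.
Thus $z$ vanishes at a single point $P_2\in C$, which is a cusp of type $(3,r)$.
At $P_2$ we have $df_1^*=-dx$ and $df_2^*=dt$.

Hence $C$ is of type $(a,e)$ and $Y$ is nonsingular along $C$.
The section $z$ of $\cO_C(1)$ vanishes to order three at $P_2$, so $C^2=-3$.
By Lemma~\ref{l:CI}, $\V$ is normal and $p_g\V=\kappa(Q_V)$, where
\begin{equation}\label{eq:QV}
Q_V=\frac{(1-T)(1-T^{2q})(1-T^{3e})}{(1-T^2)(1-T^q)(1-T^e)}
=(1-T+T^2-\dots+T^{2a})(1+T^e+T^{2e}).
\end{equation}
At $T=1$, the value, the first derivative and half the second derivative are $1,\,a,\,a^2$ for the first factor, and $3,\,3e,\,(5e^2-3e)/2$ for the second.
This gives the formula for $p_g\V$.

Finally, $Z_X$ is the pull-back of $C$.
At $P_2$ we have $\m\cO_Y=(t^2x,t^qy,tz)\subset t\,\m_{P_2}$.
Since $P_2$ is blown up in $X$, we obtain $M_X>Z_X$.
\end{proof}

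\subsection{A triple cover of the plane}\label{ss:V'}

We recall the structure of cubic algebras (\cite{Mi}, \cite[\S 4]{GGS}); it follows directly from the associative law.
Let $R$ be a commutative algebra over a ring $R_0$ which is free with basis $1,u,v$.
After adding elements of $R_0$ to $u$ and $v$, we may assume that $uv\in R_0$.
Then there are $\alpha,\beta,\gamma,\delta\in R_0$ such that
\begin{equation}\label{eq:table}
u^2=\alpha\gamma-\beta u+\alpha v,\qquad uv=\alpha\delta,\qquad v^2=\beta\delta+\delta u-\gamma v.
\end{equation}
In other words, $R$ is defined by the $2\times2$ minors of the matrix
\begin{equation}\label{eq:mat}
\begin{pmatrix}\alpha&u+\beta&v\\ u&v+\gamma&\delta\end{pmatrix}.
\end{equation}
Conversely, for any $\alpha,\beta,\gamma,\delta\in R_0$, these minors define a free algebra with basis $1,u,v$.

Let $s$ be the coordinate of $\P^1$, and put
\[
\phi=s^2(s+1),\qquad \psi=s^{6a+2}.
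\]
Let $C'$ be the curve obtained from $\P^1$ by replacing the local rings at $s=0$ and $s=\infty$ with their subrings
\[
\cO_{C',P_1}=\C\{\phi,\psi\},\qquad \cO_{C',P_2}=\C\{1/\phi,\ \psi/\phi^{e_1}\}.
\]
At $s=0$, the functions $\phi$ and $\phi^{3a+1}-\psi$ have orders $2$ and $3q$.
At $s=\infty$, the two generators have orders $3$ and $3e_1-6a-2=r$.
Hence $C'$ is of type $(a,e)$, and $\phi\colon C'\to\P^1$ is a finite flat morphism of degree three.

Write $\phi=x/y$, where $x,y$ are the homogeneous coordinates of the target.
Let $L=\phi^*\cO(1)$ and $R=\bigoplus_{n\ge0}H^0(L^n)$.

\begin{lem}\label{l:R}
The graded $\C[x,y]$-algebra $R$ is defined by the minors of a matrix \eqref{eq:mat} with $\deg u=e_1$ and $\deg v=e_2$, where $\alpha,\beta,\gamma,\delta\in\C[x,y]$ are forms of degrees $3a,\,e_1,\,e_2,\,3e$.
The form $\alpha$ is relatively prime to $xy\beta$.
\end{lem}
\begin{proof}
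Let $u=\psi y^{e_1}\in H^0(L^{e_1})$.
We examine $u$ on the scheme-theoretic fibers of $\phi$.

The non-reduced fibers lie over $0$, $\infty$ and $4/27$.
We claim that $u$ generates the algebra of each of them.
Over $\infty$, this follows from the definition of $\cO_{C',P_2}$.
Over $0$, it follows from the definition of $\cO_{C',P_1}$ and from $\psi(0)\ne\psi(-1)$.
The fiber over $4/27$ consists of the double point $s=-2/3$ and the simple point $s=1/3$, and we have $\psi'(-2/3)\ne0$ and $\psi(-2/3)\ne\psi(1/3)$.
This proves the claim.

A reduced fiber consists of the roots $s_1,s_2,s_3$ of $s^3+s^2=c$ for some $c\ne0$.
They satisfy $\sum s_i=-1$ and $\sum 1/s_i=0$, so they cannot all have the same absolute value.
Hence $u$ is not constant on this fiber.

It follows that $u$ defines a subbundle $\cO(-e_1)$ of the bundle $\phi_*\cO_{C'}/\cO_{\P^1}$, which has rank two and degree $-(g+2)$.
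The quotient is $\cO(-e_2)$.
Since $e_2>e_1>0$, all the extensions split, and $\phi_*\cO_{C'}=\cO\oplus\cO(-e_1)\oplus\cO(-e_2)$.
Thus $R$ has a homogeneous basis $1,u,v$ with $\deg v=e_2$.
We normalize it so that \eqref{eq:table} holds; this does not affect the properties of $u$ shown above.
The degrees of $\alpha,\beta,\gamma,\delta$ can be read off from \eqref{eq:table}.

By the first relation in \eqref{eq:table}, $u$ does not generate the fiber over a zero of $\alpha$.
Such a fiber is therefore reduced; in particular, it does not lie over $0$ or $\infty$.
If $\beta$ also vanished there, $u$ would be a non-zero element of this fiber with $u^2=0$, a contradiction.
\end{proof}

Let $V'\subset\C^4$ be defined by the minors of \eqref{eq:mat} with $\delta$ replaced by
\[
\delta'=\delta+x^{3e+1}+y^{3e+1}.
\]
We give $x,y,u,v$ the weights $1,1,e_1,e_2$.
Let $Y'\subset\cA$ be defined by the minors with $\delta$ replaced by $\delta+t(x^{3e+1}+y^{3e+1})$.
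Then $Y'\cap\{t=0\}=\Proj R=C'$.
Since $x$ and $y$ have no common zero on $Y'$, we have $Y'\subset\cA^\circ$.

\begin{prop}\label{p:V'}
The surface $Y'$ is nonsingular along $C'$.
The singularity $(V',o)$ is normal with graph $\Gamma(a,e)$, and
\[
p_g(V',o)=\binom{e_1}2+\binom{e_2}2=p_g\V+\frac{a(2e-a-3)}2 .
\]
Moreover, $M_X=Z_X$, $\mult(V',o)=3$, and $\emb(V',o)=4$.
\end{prop}
\begin{proof}
The cusps of $C'$ lie on $\{xy=0\}$, where $\alpha\ne0$.
Near them we can eliminate $v$, and $Y'$ is given by the single equation
\[
u^3+\beta u^2-\alpha\gamma u=\alpha^2\bigl(\delta+t(x^{3e+1}+y^{3e+1})\bigr).
\]
Its derivative with respect to $t$ is non-zero at both cusps.
Hence $Y'$ is nonsingular along $C'$, and $(V',o)$ is an isolated singularity.
It is Cohen--Macaulay, being finite and flat over $\C^2$, and therefore normal.
Since $C'^2=-\deg L=-3$, its graph is $\Gamma(a,e)$.

Let $\Sigma$ be the blowing-up of $\C^2$ at the origin, that is, the total space of $\cO_{\P^1}(-1)$.
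The surface $Y'$ is a flat triple cover of $\Sigma$.
The basis $1,u,v$ identifies the direct image of $\cO_{Y'}$ with the pull-back of $\cO\oplus\cO(-e_1)\oplus\cO(-e_2)$ from $\P^1$. Thus
\[
p_g(V',o)=\sum_{i=1}^2\sum_{n\ge0}h^1(\cO_{\P^1}(n-e_i))=\binom{e_1}2+\binom{e_2}2
=\frac{5a^2-3a}2+4ae+\frac{5e^2-3e}2 .
\]
Comparing this with Proposition~\ref{p:V}, we obtain the difference.

The functions $x$ and $y$ on $V'$ generate $\cO_{Y'}(-C')$.
Hence $M_X=Z_X$ and the multiplicity is $-C'^2=3$.
The minors have no linear terms, so the embedding dimension is four.
\end{proof}

This proves Theorem~\ref{t:A}.

\subsection{The maximal geometric genus}\label{ss:max}

In this subsection we assume that $a=1$.
Let $C$ be \emph{any} curve of type $(1,e)$.
Then $P_1$ has type $(2,9)$, $g=3e+1$, and $\deg\omega_C=6e$.
Let $U$ be the affine algebraic curve $C\setminus\{P_2\}$.
We choose a coordinate $s$ on the normalization of $C$ such that $s=0$ at $P_1$ and $s=\infty$ at $P_2$.
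Thus $\cO(U)\subset\C[s]$.
Orders of vanishing are measured on the normalization.

The first lemma is the usual estimate by the semigroups of the cusps (cf.\ \cite{BL}, \cite{NS}), together with a consequence of equality.

\begin{lem}\label{l:h0}
Let $\cN$ be a line bundle of degree $3n$ on $C$, where $0\le n\le e$.
\begin{enumerate}
\item $h^0(\cN)\le n+1$.
\item If $n\le e-1$ and $h^0(\cN)=n+1$, then $\cN|_U$ is trivial. If in addition $n\ge1$, then $\cO(U)$ contains a polynomial of degree three.
\end{enumerate}
\end{lem}
\begin{proof}
The dimension of a space of sections equals the number of distinct orders of its non-zero elements at $P_2$.
These orders belong to $\langle3,r\rangle$ and are at most $3n$.

If $n\le e-1$, then $3n<r$, so the orders belong to $\{0,3,\dots,3n\}$.
This gives (1) in this case.
If equality holds, there is a section $\sigma_0$ of order $3n$ at $P_2$.
It has no other zero, so it trivializes $\cN|_U$.
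If moreover $n\ge1$, there is also a section $\sigma_1$ of order $3n-3$, and $\sigma_1/\sigma_0\in\cO(U)$ has degree three.

Suppose that $n=e$.
The sections of order at least four at $P_1$ form a subspace of codimension at most two, because the only smaller orders are $0$ and $2$.
These sections have order at most $3e-4<r$ at $P_2$, which leaves $e-1$ possible values.
Hence $h^0(\cN)\le e+1$.
\end{proof}

The next lemma provides an obstruction which the semigroups do not detect.

\begin{lem}\label{l:res}
If $\cO(U)$ contains a polynomial of degree three, then $\omega_C|_U$ is not trivial.
\end{lem}
\begin{proof}
We may assume that the polynomial is monic and vanishes at $s=0$.
Its order at $0$ belongs to $\langle2,9\rangle$ and is at most three.
Hence it is $\phi=s^2(s+c)$ with $c\ne0$.

A generator of $\omega_C|_U$ would be a rational $1$-form with no zeros or poles on $\C^*$ and with a pole of order eight at $0$, since eight is the conductor of $\langle 2,9\rangle$.
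Up to a constant it would be $ds/s^8$.
Then $\phi^3ds/s^8$ would also be a section of $\omega_C|_U$, and so would have residue zero at $s=0$.
However,
\[
\Res_{s=0}\frac{\phi^3\,ds}{s^8}=\Res_{s=0}\frac{(s+c)^3\,ds}{s^2}=3c^2\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Take any singularity with graph $\Gamma(1,e)$.
Let $p_g$ be its geometric genus and $C$ the exceptional curve of its minimal resolution.
Put $L=\cO_C(-C)$ and $\cM=\omega_C\otimes L^{-2e}$, so that $\deg L=3$ and $\deg\cM=0$.
For $0\le n\le e-1$, define
\[
\epsilon_n=n+1-h^0(L^n),\qquad \epsilon_n'=n+1-h^0(\cM\otimes L^n).
\]
These integers are non-negative by Lemma~\ref{l:h0}.
Let $\epsilon=\sum_{n=0}^{e-1}(\epsilon_n+\epsilon'_n)$.

By the Riemann--Roch theorem and duality, we have
\[
h^1(L^n)=h^0(L^n)+3(e-n),\qquad h^1(L^{2e-n})=h^0(\cM\otimes L^n),
\]
and $h^1(L^n)=0$ for $n>2e$.
We use the first formula for $0\le n\le e$ and the second for $0\le n\le e-1$.
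Lemmas~\ref{l:bound} and~\ref{l:h0} then give
\begin{equation}\label{eq:eps}
p_g\le\frac{3e(e+1)}2+e(e+1)+(e+1)-\epsilon=\frac{(e+1)(5e+2)}2-\epsilon .
\end{equation}
We distinguish three cases.

\emph{Case I: $\epsilon_n=0$ for some $1\le n\le e-1$.}
By Lemma~\ref{l:h0}, $L^n|_U$ is trivial and $\cO(U)$ contains a cubic polynomial.
Since $\Pic(U)$ has no torsion, $L|_U$ is trivial.
By Lemma~\ref{l:res}, $\omega_C|_U$ is not trivial.
Hence no bundle $\cM\otimes L^k$ is trivial on $U$.
By Lemma~\ref{l:h0} again, $\epsilon_k'\ge1$ for all $0\le k\le e-1$.
Thus $\epsilon\ge e$, and $\cM$ is not trivial.

\emph{Case II: $\epsilon_n\ge1$ for all $1\le n\le e-1$, and $\cM$ is not trivial.}
Then $\epsilon_0'=1$, and again $\epsilon\ge e$.

\emph{Case III: $\epsilon_n\ge1$ for all $1\le n\le e-1$, and $\cM$ is trivial.}
Then $\epsilon_n'=\epsilon_n$, and $\epsilon\ge2e-2\ge e$.

In every case \eqref{eq:eps} yields $p_g\le(5e^2+5e+2)/2$.
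This is the value $p_g(V',o)$ of Proposition~\ref{p:V'}.
If the singularity is $\Q$-Gorenstein, then $\cM$ is trivial by Lemma~\ref{l:bound}, so we are in Case III.
Hence $p_g\le(5e^2+3e+6)/2$, which is the value $p_g\V$ of Proposition~\ref{p:V}.
\end{proof}

\section{Complete intersections with the link of a hypersurface}\label{s:CI}

The singularity $(V',o)$ is not Gorenstein, but we shall see that it carries a double structure, in the sense of Ferrand \cite{Fe}, which is a complete intersection.
The same is obviously true of $\V$.
We first study perturbations of such double structures.

\subsection{Perturbations of double structures}

Let $\cA$ be a weighted blowing-up of $\C^4$.
Let $Y\subset\cA^\circ$ be a nonsingular surface on which the divisor $C=\{t=0\}$ is a curve of type $(a,e)$ with $C^2=-3$.
We work near $C$, and we put $L=\cO_C(1)$.
Let $F_1,F_2\in S$ be polynomials with $\deg\bar F_i=d_i$ which satisfy the following conditions.
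\begin{enumerate}
\item[(D1)] The common zero set of $F_1^*$, $F_2^*$ and $t$ is $C$. At each point of $C$ there are local coordinates $\xi_1,\xi_2,\eta,\zeta$ on $\cA$ such that the ideal of $Y$ is $I=(\eta,\zeta)$, and the ideal $J=(F_1^*,F_2^*)$ is $(\eta,\zeta^2)$.
\item[(D2)] The Hilbert series of $S/(\bar F_1,\bar F_2)$ is $(Q_0+T^\nu Q_1)/(1-T)^2$, where $\nu$ is a positive integer and $Q_0,Q_1$ are polynomials with $Q_i(1)=3$ and $Q_i'(1)=g+2$.
\end{enumerate}

\begin{prop}\label{p:double}
Let $m$ be a sufficiently large integer, and put $k=m-\nu$ and $N=2k+1$.
Let $G_i$ be a general weighted homogeneous polynomial of degree $d_i+N$.
Then
\[
W=\{F_1-G_1=F_2-G_2=0\}\subset\C^4
\]
has an isolated complete intersection singularity at the origin, and we have the following.
\begin{enumerate}
\item The resolution graph of $(W,o)$ depends only on $a$, $e$ and $m$. The link is a rational homology sphere.
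\item $\displaystyle p_g(W,o)=\kappa(Q_0)+\kappa(Q_1)+\sum_{j=1}^m(3j+g-1)+\lfloor r/6\rfloor$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\bY=\{F_1^*-t^NG_1=F_2^*-t^NG_2=0\}\subset\cA$ and $D=\bY\cap\{t=0\}$.
By (D1), $\bar F_1,\bar F_2$ is a regular sequence, so Lemma~\ref{l:CI} applies.
Using (D2), we obtain
\begin{equation}\label{eq:bY}
h^1(\cO_{\bY})=\kappa(Q_0+T^\nu Q_1)=\kappa(Q_0)+\kappa(Q_1)+\sum_{j=1}^\nu(3j+g-1).
\end{equation}
The line bundle $\cN=(I/J)|_C$ is locally generated by $\zeta$, and it fits into an exact sequence $0\to\cN\to\cO_D\to\cO_C\to0$.
By \eqref{eq:chi} and (D2), $\chi(\cO_D)=2(1-g)-3\nu$.
Hence $\deg\cN=-3\nu$.

\emph{Step 1. The branch points.}
Locally, the two pairs of generators $(\eta,\zeta^2)$ and $(F_1^*,F_2^*)$ of $J$ differ by an invertible matrix.
Applying this matrix to $(G_1,G_2)$, we can write the equations of $\bY$ as
\[
\eta=t^NG_1',\qquad \zeta^2=t^NG_2'.
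\]
The class of $\zeta^2$ defines a subbundle
\[
\cN^2\subset (J/IJ)|_C=L^{-d_1}\oplus L^{-d_2}.
\]
Composing this inclusion with $(G_1,G_2)$, we get a section $b$ of $\cN^{-2}\otimes L^N$, whose local expression is $G_2'|_C$.
For large $N$, the polynomials of degree $d_i+N$ generate $L^{d_i+N}$.
So the sections $b$ form a linear system without base points.
By Bertini's theorem, a general $b$ has only simple zeros, all at nonsingular points of $C$.
Their number is $3(2\nu+N)=3(2m+1)$.

\emph{Step 2. The normalization.}
Fix $P\in C$, and introduce a new variable $\theta$.
Near $(P,0)\in\cA\times\C$, consider the space $\tY$ defined by
\[
\eta=t^NG_1',\qquad \zeta=t^k\theta,\qquad \theta^2=tG_2'.
\]
It is finite over $\bY$, and it is isomorphic to $\bY$ where $t\ne0$.
Since $k\ge1$, the first two equations define a nonsingular threefold with coordinates $\xi_1,\xi_2,\theta$.
Let $h(\xi_1,\xi_2)$ be the restriction of $t$ to $Y$; it is a local equation of $C\subset Y$.
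We have $t-h\in(\eta,\zeta)$.
On the threefold, both $\eta$ and $\zeta$ are products of $t$ with functions vanishing at $(P,0)$.
Hence $t$ is a unit times $h$ there, and $\tY$ is the hypersurface
\[
\theta^2=(\text{unit})\cdot h\,G_2' .
\]

If $b(P)\ne0$, we multiply $\theta$ by a unit and obtain $\theta^2=h(\xi_1,\xi_2)$.
If $b(P)=0$, then $\theta,h,G_2'$ are coordinates on the threefold, and $\tY$ has a singularity of type $A_1$.
In both cases $\tY$ has at most an isolated singularity.
Therefore these local models glue to the normalization $\tY$ of $\bY$.
It also follows that $\bY\setminus D$ is nonsingular near $D$, so $(W,o)$ is an isolated complete intersection singularity.

\emph{Step 3. The graph.}
The reduced exceptional curve of $\tY\to W$ is $\tC=\{\theta=h=0\}$, and it is isomorphic to $C$.
The divisor of $t$ is $2\tC$, so $\tC^2=-3/2$.
The singular points of $\tY$ are the following:
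\begin{itemize}
\item $3(2m+1)$ points of type $A_1$, at which $\tC$ is nonsingular;
\item the two points $\theta^2=h$ over $P_1$ and $P_2$, at which $\tC=\{\theta=0\}$.
\end{itemize}
The embedded resolution graph of $\{\theta=0\}\subset\{\theta^2=h\}$ is determined by the topological type of $h$.
These local graphs and the number $\tC^2$ determine the resolution graph of $(W,o)$.
Thus that graph depends only on $a$, $e$ and $m$.

The point over $P_1$ is of type $A_{3q-1}$.
The point over $P_2$ has the link $\Sigma(2,3,r)$, which is a homology sphere since $\gcd(r,6)=1$.
The curve $\tC$ is rational and locally irreducible.
Hence the exceptional set of a good resolution of $(W,o)$ is a tree of rational curves.
This proves (1).

\emph{Step 4. The geometric genus.}
For $0\le j\le k$, consider the subsheaf $\cO_j=\cO_{\bY}+t^{-j}I\cO_{\bY}$ of $\cO_{\tY}$.
Locally, $\cO_j=\cO_{\bY}+\cO_{\bY}\,\zeta/t^j$.
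Thus $\cO_0=\cO_{\bY}$ and $\cO_k=\cO_{\tY}$.

For $j\ge1$, the quotient $\cO_j/\cO_{j-1}$ is generated by $\zeta/t^j$ and is annihilated by $t$, $\eta$ and $\zeta$.
So it is a quotient of the line bundle $\cN\otimes L^{-j}$ on $C$.
It is non-zero at a general point of $C$.
Indeed, $\zeta/t^j$ has odd order $N-2j$ along $\tC$, while every odd order of a section of $\cO_{j-1}$ is at least $N-2j+2$.
Since $C$ is integral, we get $\cO_j/\cO_{j-1}\cong\cN\otimes L^{-j}$.
This bundle has degree $-3(\nu+j)$, so it has $h^0=0$ and $h^1=3(\nu+j)+g-1$. Therefore
\begin{equation}\label{eq:tY}
h^1(\cO_{\tY})=h^1(\cO_{\bY})+\sum_{j=\nu+1}^m(3j+g-1).
\end{equation}

By the Leray spectral sequence, $p_g(W,o)$ is the sum of $h^1(\cO_{\tY})$ and the geometric genera of the singular points of $\tY$.
All these points are rational except the one over $P_2$.
That point is semi-quasihomogeneous with principal part $\theta^2+\xi_1^3+\xi_2^r$, so its geometric genus is $\lfloor r/6\rfloor$.
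Now (2) follows from \eqref{eq:bY} and \eqref{eq:tY}.
\end{proof}

\subsection{A double structure on $V'$}

We use the notation of Section~\ref{ss:V'}.
The equations in the next proof are the classical ones for a determinantal ideal with a symmetric block (see Valla \cite{Va}).
The point is that our matrix can be brought to this form.

\begin{lem}\label{l:Ferrand}
There exist polynomials $F_1,F_2\in\C[x,y,u,v]$ with $\deg \bar F_1=2e_2$ and $\deg\bar F_2=3e_1$ which satisfy {\rm(D1)} for the surface $Y'$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:R}, the binary forms $\alpha$ and $\beta$ are relatively prime.
Hence the ideal $(\alpha,\beta)$ contains every form of degree at least $3a+e_1-1$.
Since $e\ge4a-1$, we have $e_2\ge3a+e_1-1$.
So we can write $\gamma=\lambda_1\alpha+\lambda_2\beta$ with forms $\lambda_1,\lambda_2$.

In the matrix defining $V'$, add $\lambda_1$ times the first column and $\lambda_2$ times the second column to the third.
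Then add $\lambda_2$ times the first column to the second. The result is
\[
\begin{pmatrix}\alpha&A&B\\ u&B&H\end{pmatrix},
\]
where
\[
A=u+\beta+\lambda_2\alpha,\qquad B=v+\gamma+\lambda_2u,\qquad H=\delta'+\lambda_1u+\lambda_2(v+\gamma).
\]
Up to sign, its minors are
\[
F_1=AH-B^2,\qquad \Delta_1=uA-\alpha B,\qquad \Delta_2=\alpha H-uB.
\]
We put
\[
F_2=u\Delta_1+\alpha\Delta_2=u^2A-2\alpha uB+\alpha^2H.
\]
Direct expansion gives the identities
\begin{align}
\alpha F_1&=B\Delta_1+A\Delta_2, & uF_1&=H\Delta_1+B\Delta_2,\label{eq:syz}\\
\Delta_1^2&=AF_2-\alpha^2F_1, & \Delta_2^2&=HF_2-u^2F_1.\label{eq:sq}
\end{align}

Now replace $\delta'$ by $\delta+t(x^{3e+1}+y^{3e+1})$, keeping the same letters.
All the polynomials become homogeneous with $\deg t=-1$; in particular, $F_1$ and $F_2$ have degrees $2e_2$ and $3e_1$.
The identities still hold, and the ideal of $Y'\subset\cA$ is $I=(F_1,\Delta_1,\Delta_2)$.
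By \eqref{eq:sq}, the ideal $J=(F_1,F_2)$ has the same zero set as $I$.
Hence $F_1$ and $F_2$ cut out the set $C'$ on $\{t=0\}$.
In particular, they are not divisible by $t$, so they are the polynomials denoted by $F_1^*$ and $F_2^*$ in (D1).

Since $\alpha$ and $\beta$ are relatively prime, one of $\alpha$, $u$, $A$ is non-zero at each point of $C'$.
By \eqref{eq:syz}, \eqref{eq:sq} and the definition of $F_2$, we have $I=(\eta,\zeta)$ and $J=(\eta,\zeta^2)$ near that point, where
\[
(\eta,\zeta)=
\begin{cases}
(F_2,\Delta_1)&\text{if }\alpha\ne0,\\
(F_2,\Delta_2)&\text{if }u\ne0,\\
(F_1,\Delta_1)&\text{if }A\ne0.
\end{cases}
\]
Since $Y'$ is nonsingular of codimension two, $\eta$ and $\zeta$ are part of a system of local coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
We apply Proposition~\ref{p:double} twice, with the same large integer $m$.

First take the surface $Y$ of Section~\ref{ss:V}, with $F_1=f_1$ and $F_2=f_2^2$.
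Condition (D1) holds with $\eta=f_1^*$ and $\zeta=f_2^*$.
The numerator of the Hilbert series is $(1+T^{3e})Q_V$, where $Q_V$ is given by \eqref{eq:QV}.
We have $Q_V(1)=3$ and $Q_V'(1)=3a+3e=g+2$.
So (D2) holds with $\nu=3e$ and $Q_0=Q_1=Q_V$, and
\[
\kappa(Q_0)+\kappa(Q_1)=2p_g\V.
\]
Let $(W,o)$ be the resulting singularity.
The polynomial $f_1-G_1$ has the linear term $-w$, so it defines a nonsingular threefold.
Hence $(W,o)$ is a hypersurface singularity.

Next take the surface $Y'$, with $F_1$ and $F_2$ as in Lemma~\ref{l:Ferrand}.
The numerator of the Hilbert series is
\[
(1+T^{e_2})(1+T^{e_1}+T^{2e_1})=(1+T^{e_1}+T^{e_2})+T^{2e+3a}(T^a+T^e+T^{2e+2a}).
\]
So (D2) holds with $\nu=2e+3a$, where $Q_0$ and $Q_1$ are the two trinomials on the right.
The triples $(0,e_1,e_2)$ and $(a,e,2e+2a)$ have the same sum $g+2$ and the same sum of squares $5e^2+8ae+5a^2$. Hence
\[
\kappa(Q_0)+\kappa(Q_1)=2\kappa(Q_0)=2p_g(V',o).
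\]
Let $(W',o)$ be the resulting complete intersection.

By Proposition~\ref{p:double}, $(W,o)$ and $(W',o)$ have the same resolution graph, their link is a rational homology sphere, and
\[
p_g(W',o)-p_g(W,o)=2\bigl(p_g(V',o)-p_g\V\bigr)=a(2e-a-3).
\]
Finally, Laufer's formula (\cite{La}, \cite{St}) states that an isolated complete intersection surface singularity satisfies $1+\mu=12p_g+K_X^2+\chi_{\mathrm{top}}(E)$, where $E\subset X$ is the exceptional set.
The last two terms are determined by the graph.
This gives the difference of the Milnor numbers.
\end{proof}

\section{An example in characteristic three}\label{s:p}

The residue $3c^2$ in the proof of Lemma~\ref{l:res} vanishes in characteristic three.
There the triple cover can itself be taken to be a hypersurface.

\begin{prop}\label{p:char3}
Over an algebraically closed field of characteristic three, there exist two isolated hypersurface singularities with resolution graph $\Gamma(1,e)$ whose geometric genera are $(5e^2+3e+6)/2$ and $(5e^2+7e+2)/2$.
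\end{prop}
\begin{proof}
The proofs of Lemma~\ref{l:CI} and Proposition~\ref{p:V} remain valid over this field, with $\V$ regarded as the spectrum of its local ring.
This gives the first singularity.

For the second, put $n=e+1$, and give $x,y,z$ the weights $1,1,n$.
Let $f=\bar f+x^{3n+1}+y^{3n+1}$, where
\[
\bar f=z^3+y^n(z-x^2y^{n-2})^2-x^3y^{2n-3}(z-x^2y^{n-2}).
\]
In the chart $y=1$, the equation $\bar f=0$ is satisfied by $x=s^2+s^3$ and $z=s^4-s^5$.
These functions satisfy $x^2-z=s^6$ and $x^3-x^2+z=s^9$.
So for $s\ne0$ we recover $s^3$, then $s^2=x-s^3$, and then $s$.
Hence $\bar f$ is the minimal polynomial of $z$ over the field of rational functions in $x$, and the only singular point in this chart is a cusp of type $(2,9)$ at $s=0$.

The curve $\bar f=0$ has one point on $y=0$.
In the chart $x=1$, the polynomial $\bar f$ is the sum of $z^3+y^{3n-5}$ and terms above its Newton boundary.
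Since $3n-5=r$, this point is a cusp of type $(3,r)$.

Thus the curve is of type $(1,e)$, and $\cO(1)$ has degree three on it.
We have $\partial f^*/\partial t\ne0$ at both cusps.
By Lemma~\ref{l:CI}, the singularity $\{f=0\}$ has graph $\Gamma(1,e)$, and its geometric genus is $\kappa(1+T^n+T^{2n})=(e+1)(5e+2)/2$.
\end{proof}

\begin{rem}
The second value is the bound \eqref{eq:eps} with $\epsilon=0$.
By Theorem~\ref{t:B}, it exceeds the complex maximum $p_g(\Gamma(1,e))$ by $e$.
Thus no argument valid in all characteristics can give the sharp upper bound for the geometric genus on these graphs.
Nor can such an argument show that a tree of rational curves determines the geometric genus of a hypersurface.
\end{rem}

Our examples do not settle the following problems over $\C$.

\begin{prob}
Do two isolated hypersurface singularities in $\C^3$ with the same rational homology sphere link have the same geometric genus?
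\end{prob}

\begin{prob}
Does every hypersurface singularity with \emph{integral} homology sphere link satisfy $p_g\V=p_g(\Gamma)$?
\end{prob}

\end{document}
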